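\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tv}{\widetilde{v}}
\renewcommand{\d}{\partial}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{Anomalous dissipation for the strongly stratified Boussinesq system and for its layerwise two-dimensional limit}
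\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As the Froude number goes to zero, a stratified fluid is governed by a stack of two-dimensional Navier-Stokes equations, with no vortex stretching. Physicists nevertheless expect its dissipation rate to stay of order one when the viscosity $\nu$ vanishes. We construct exact solutions with this property on the torus, for the fixed, smooth and time-independent Kolmogorov force $\sin(mx_2)e_1$.

For every $m\geq2$ and all small $\nu$, the limit system has steady zero-mean solutions that are uniformly bounded and whose dissipation rate is bounded from below. This is false for $m=1$. Allowing a uniform horizontal wind, we obtain the same anomaly for the Boussinesq system, for any Prandtl number and all Froude numbers $\ee\leq\eta m\sqrt\nu$, with constants independent of $\ee$, $\nu$ and $m$. Any prescribed buoyancy Reynolds number is reached in this way, up to a fixed factor. When it is kept of a fixed order, the layers have a thickness of order $\ee$ and the dissipation of potential energy is anomalous too.

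The proofs use the topological degree. The main technical estimate, given in the appendix, overcomes the loss of derivatives caused by stationary internal waves.
\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids: the strongly stratified system and its limit}

In much of the ocean and of the atmosphere, gravity and a stable density gradient inhibit vertical motion. The Froude number $\ee$ compares the period of the buoyancy oscillations with the time scale of the flow. Neglecting rotation and adding a body force $f$, we consider on $\T^3=(\R/2\pi\Z)^3$ the system
\begin{equation}
\begin{cases}
\d_tU+v\cdot\nabla U-LU+\frac1\ee\cB U=(f-\nabla P,0),\\
\div v=0.
\end{cases}
\label{S}\tag{$S_\ee$}
\end{equation}
Here $U=(v,\theta)$ gathers the velocity and the scaled density fluctuation, and
$$
LU=(\nu\Delta v,\nu'\Delta\theta),\qquad \cB U=(0,0,\theta,-v^3).
$$
If $\nu,\nu'>0$ are fixed and $\ee\to0$, the slow part of the velocity is horizontal and solves
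\begin{equation}
\begin{cases}
\d_t\tv^h+\tv^h\cdot\nabla_h\tv^h-\nu\Delta\tv^h=f^h-\nabla_h\widetilde P,\\
\div_h\tv^h=0.
\end{cases}
\label{S0}\tag{$S_0$}
\end{equation}
In \eqref{S0} the horizontal planes interact only through $\nu\d_3^2$. Throughout the article $f$ is the Kolmogorov force
$$
f(x)=\sin(mx_2)\,e_1,\qquad m\in\{1,2,\dots\}.
$$

\textbf{Notation:} we write $v^h=(v^1,v^2)$ and $\nabla_h=(\d_1,\d_2)$. Integrals over tori are normalized averages, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Dissipation in the strongly stratified regime}

\subsubsection{The zeroth law and a survey of known results}

A steady solution of \eqref{S} satisfies the energy balance
\begin{equation}
\cD_K+\cD_P=\int f\cdot v,\qquad\mbox{where}\quad\cD_K=\nu\|\nabla v\|^2,\quad\cD_P=\nu'\|\nabla\theta\|^2.
\label{balance}
\end{equation}
Bounded velocities therefore have bounded dissipation rates. The \emph{zeroth law} of turbulence, or dissipation anomaly, asserts that this order of magnitude is attained as $\nu\to0$ under a fixed large-scale force.

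For the Navier-Stokes system the matching upper bound is proved in \cite{DF}. Lower bounds were obtained by Bru\`e and De Lellis \cite{BDL} on a finite time interval, and by Cheskidov \cite{Ches} for long-time averages; see also \cite{CP}. In these works the force depends on time and on the viscosity. A boundary-driven example is given in \cite{Bdry}. In dimension two, the enstrophy balance rules out the anomaly for bounded solutions (see \cite{CTV} and its references).

The limit $\ee\to0$ has been studied by Embid and Majda \cite{EM} and by Scrobogna \cite{Sc1,Sc2}, and in the inviscid case by Widmayer \cite{Wid} and Takada \cite{Tak}. Charve \cite{C1,C2} identified a richer limit, involving $\nu'$, and obtained convergence rates for weak and for strong solutions. In the viscous results the viscosities are fixed, and the good behaviour of \eqref{S0} comes from the absence of vortex stretching.

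Geophysical flows have a small Froude number \emph{and} a small viscosity. Whether they then behave like two-dimensional flows has been discussed at least since Lilly \cite{Lil}. Scaling arguments and simulations \cite{BC,GCB,Lind,BBLC} indicate that they do not. The flow is expected to split into layers and to dissipate at a rate of order one. The predicted thickness is $\sqrt\nu$ when $\ee^2/\nu$ is small, and is the buoyancy scale $\ee$ when $\ee^2/\nu$ is large. The ratio $\cD_P/\cD_K$, which measures mixing, is a central quantity in oceanography \cite{Caul}.

The works closest to ours are that of Majda and Grote \cite{MG}, who exhibit layering in exact decaying solutions of the limit dynamics, and that of Lucas, Caulfield and Kerswell \cite{LCK}, who numerically compute steady inclined layers for \eqref{S} with a Kolmogorov force at finite Reynolds number. We know of no published proof of a dissipation anomaly for \eqref{S} or \eqref{S0}. This leads to the question:

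\medskip
\emph{Can a fixed smooth force sustain a bounded, strongly stratified flow whose dissipation does not vanish with the viscosity?}

\subsubsection{Statement of the results}

The answer is positive, already for the limit system.

\begin{thm}[Zero Froude number]\label{Th1}
Let $m\geq2$. There exist $\nu_0,C>0$, depending only on $m$, such that for every $\nu\in]0,\nu_0]$ System \eqref{S0} has a smooth steady solution, with zero average on each horizontal plane, satisfying
\begin{equation}
\|\tv^h\|_{L^\infty}+\|\nabla_h\tv^h\|\leq C,\qquad\frac1C\leq\nu\|\d_3\tv^h\|^2\leq C.
\label{bounds1}
\end{equation}
Moreover, for all $\nu'>0$ and $0<\ee\leq\ee_0(m,\nu,\nu')$, System \eqref{S} has a smooth steady zero-mean solution with $\|U\|_{L^\infty}+\|\nabla_hU\|\leq C$ and $C^{-1}\leq\nu\|\d_3v^h\|^2\leq C$.
\end{thm}

The second theorem concerns the joint limit. The mean horizontal velocity is conserved by \eqref{S}, and we now allow it to be nonzero.

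\begin{thm}[Up to the buoyancy scale]\label{Th2}
Let $\tau>0$. There exist $\eta,C>0$, depending only on $\tau$, such that whenever
$$
m\geq2,\qquad\nu'=\tau\nu,\qquad0<m\sqrt\nu\leq\eta,\qquad0<\ee\leq\eta\,m\sqrt\nu,
$$
System \eqref{S} has a smooth steady solution satisfying
\begin{gather}
\|U\|_{L^\infty}+m^{-1}\|\nabla_hv\|_{L^\infty}+\nu^{-\frac12}\|v^3\|_{L^\infty}\leq C,\label{b2a}\\
\frac1C\leq\nu\|\d_3v^h\|^2\leq\cD_K+\cD_P\leq C,\label{b2b}\\
\frac1{Cm^4}\frac{\ee^2}\nu\leq\cD_P\leq C\frac{\ee^2}\nu.\label{b2c}
\end{gather}
It has a vertical period in $[C^{-1}\sqrt\nu,C\sqrt\nu]$, and its mean velocity is $\frac Vme_2$ for some $V\in[C^{-1},C]$.
\end{thm}

The condition on $m$ is optimal in both statements.

\begin{thm}[The gravest mode]\label{Th3}
Let $m=1$. Every smooth steady solution of \eqref{S0} satisfies $\|\nabla\tv^h\|\leq\|\tv^h\|$. For fixed $\nu,\nu'>0$, every family of smooth steady solutions of \eqref{S} with $\|U_\ee\|\leq C_0$ satisfies
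$$
\limsup_{\ee\to0}\,(\cD_K+\cD_P)\leq\nu C_0^2.
$$
\end{thm}

\begin{rem}
Let us specify the scope of these results.
\begin{enumerate}
\item No such lower bound holds for all solutions, because of the laminar flows \eqref{lam}. We do not claim that our solutions are stable or generic. They have no inertial range: energy passes directly from the large-scale shear to the layers.
\item In Theorem \ref{Th2}, $V$ may depend on $\ee$, $\nu$ and $m$. We do not know whether $V=0$ is possible in the whole range.
\item The regime $\ee^2/\nu\to\infty$ with $m$ fixed is not covered.
\end{enumerate}
\end{rem}

\subsubsection{Consequence for the classical Boussinesq system}

As recalled in \cite{C1}, setting $\varrho=-x_3/\ee^2+\theta/\ee$ and changing the pressure turns \eqref{S} into
\begin{equation}
\d_tv+v\cdot\nabla v-\nu\Delta v+\varrho e_3=f-\nabla P,\qquad
\d_t\varrho+v\cdot\nabla\varrho=\nu'\Delta\varrho,\qquad\div v=0.
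\label{Bo}
\end{equation}
For a steady solution, the upward advective flux of density $\ee^{-1}\int\theta v^3$ equals $\cD_P$. The buoyancy Reynolds number is $\ee^2\cD_K/\nu$. Theorem \ref{Th2} thus gives:

\begin{cor}
Let $\tau,R>0$, and fix $m\geq\max(2,\sqrt R/\eta)$. For all small $\nu$, with $\nu'=\tau\nu$ and $\ee=\sqrt{R\nu}$, System \eqref{Bo} has a steady solution with uniformly bounded velocity, a vertical period of order $\ee$, and buoyancy Reynolds number in $[R/C,CR]$. Its viscous dissipation and its upward density flux both stay between positive constants independent of $\nu$.
\end{cor}

\subsubsection{Outline of the article}

Section \ref{sec2} introduces a class of tilted layers and a fixed point problem that is continuous down to $\ee=0$. In Section \ref{sec3} we show that \emph{every} non-laminar steady solution of \eqref{S0} in a symmetry class satisfies \eqref{bounds1}, and we prove Theorems \ref{Th1} and \ref{Th3}. Section \ref{sec4} contains the proof of Theorem \ref{Th2}. The linearized systems are studied in Appendix 1, and the uniform regularity estimate is proved in Appendix 2.

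Several ingredients have classical origins. The continued fraction of Appendix 1 goes back to Meshalkin and Sinai \cite{MS}, and its use to find secondary flows to Iudovich \cite{Iu}; see \cite{YWZ} for linear stability with horizontal viscosity. Subtracting the energy balance from the enstrophy balance is the idea of Marchioro \cite{Mar}. The multiplier of Appendix 2 is modelled on the pseudomomentum of internal waves \cite{SS}. The only external tool in the proofs is the Leray-Schauder degree \cite{Dei}, with its homotopy, additivity, reduction and product properties, and the fact that a nondegenerate fixed point has the index of its linearization.

\section{The layered structure}\label{sec2}

\subsection{Formal argument}

Given positive integers $p,n$, we consider $2\pi$-periodic functions of
$$
\xi=px_1+nx_3,\qquad y=mx_2,
$$
and denote their Fourier coefficients by $\hat g(j,l)$. We set
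\begin{gather*}
K=\sqrt{p^2+n^2},\quad\lambda=\nu K^2,\quad\delta=\frac mK,\quad\mu=\nu m^2=\lambda\delta^2,\quad k=\frac pm,\\
\nabla_\delta=(\d_\xi,\delta\d_y),\quad\Delta_\delta=\d_\xi^2+\delta^2\d_y^2,\quad\Lambda=k^2\d_\xi^2+\d_y^2,\quad\{g,h\}=g_\xi h_y-g_yh_\xi.
\end{gather*}
Then $\nu\Delta=\lambda\Delta_\delta$. If $\tv^h=(-\Psi_y/p,\Psi_\xi/m)$, the vertical vorticity is $k^{-1}\Lambda\Psi$, and the steady system \eqref{S0} becomes
\begin{equation}
\{\Psi,\Lambda\Psi\}-\lambda\Delta_\delta\Lambda\Psi=-p\cos y.
\label{vort}
\end{equation}
For $n\simeq\nu^{-1/2}$ this is a two-dimensional equation whose viscosity in the direction $\xi$ is of order one. However, the force acts on the average in $\xi$, which is almost undamped. The difficulty is to show that the fluctuations keep this average bounded.

\subsection{Reformulation as a fixed point problem}

For each $V\in\R$, both systems have the laminar solution
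\begin{equation}
U_V=\Big(W(y),\frac Vm,0,0\Big),\qquad W(y)=\frac{\mu\sin y-V\cos y}{V^2+\mu^2}.
\label{lam}
\end{equation}
Let $E$ be the space of real, zero-mean, divergence-free fields in $H^{10}(\T^3)^4$ that are functions of $(\xi,y)$ and satisfy
$$
(v^1,v^2,v^3,\theta)(\xi,y)=(-v^1,v^2,-v^3,-\theta)(\pi-\xi,\pi+y).
$$
This symmetry preserves the equations and every $U_V$. Let $E_{odd}\subset E$ be the subspace where $U(-x)=-U(x)$. This second symmetry preserves the equations and $U_0$. For horizontal fields in $E$, the stream function satisfies
\begin{equation}
\hat\Psi(j,-l)=(-1)^{j+l+1}\,\overline{\hat\Psi(j,l)},
\label{sym}
\end{equation}
and in $E_{odd}$ these coefficients are real.

Let $\bP$ be the Leray projector and put $\cR_\ee=(-L+\ee^{-1}\bP\cB)^{-1}\bP$, acting on zero-mean fields. Since $\bP\cB$ is skew-symmetric on divergence-free fields, the symbol of $\cR_\ee$ at $\zeta\neq0$ is bounded by $(\min(\nu,\nu')|\zeta|^2)^{-1}$. Thus $\cR_\ee$ gains two derivatives, uniformly in $\ee$. In particular, for fixed $\nu,\nu'$, an $H^1$ bound for steady solutions gives bounds in $H^{3/2}$, then $H^2$, and then every $H^s$, uniformly in $\ee$.

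The frequencies $\zeta=(jp,lm,jn)$ present in $E$ satisfy $\zeta_h\neq0$. At such a frequency, $\bP\cB$ vanishes on the line spanned by $(\zeta_h^\perp,0,0)$ and is invertible on its orthogonal complement among divergence-free vectors. Both subspaces are invariant under $L$. Let $\bP_2$ be the projector on this line. On functions of $(\xi,y)$ we get
$$
\cR_\ee\longrightarrow\cR_0\overset{def}{=}(-\nu\Delta)^{-1}\bP_2\qquad\mbox{as }\ee\to0.
$$
The convergence holds frequency by frequency, and hence in operator norm from $H^9$ to $H^{10}$. We define
$$
\cT_{\ee,V}(Z)=-\cR_\ee\big(U_V\cdot\nabla Z+Z\cdot\nabla U_V+Z\cdot\nabla Z\big),
$$
where only the velocity components act as transport fields. These are compact maps of $E$, and of $E_{odd}$ when $V=0$. They depend continuously on $(\ee,V)\in[0,\infty[\times\R$, uniformly on bounded sets. If $Z$ is a fixed point, then $U_V+Z$ is a smooth steady solution of \eqref{S}, or of \eqref{S0} when $\ee=0$.

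\subsection{Study of the laminar solution}

Since $W''=-W$, the linearization of \eqref{vort} at $U_V$ is
\begin{equation}
(V\d_y-\lambda\Delta_\delta)\Lambda\psi+w\,\d_\xi(\Lambda+1)\psi=0,
\label{lin}
\end{equation}
with $w=pW$. The following result is proved in Appendix 1.

\begin{prop}\label{PropMS}
Let $0<k<1$, $\lambda>0$, $\delta\geq0$ and $(V,\delta)\neq(0,0)$. Let $w=\gamma e^{iy}+\bar\gamma e^{-iy}$ and $T=|\gamma|/\lambda$. Assume one of the following:
\begin{itemize}
\item[$(+)$] $2T^2<1$;
\item[$(-)$] $k\geq\frac12$ or $T^2<2$, and in addition
\begin{equation}
\frac{2(1-k^2)T^2}{(1+\delta^2)(1+k^2)+k^2T^2}>1+\frac{2T^2|V|}\lambda.
\label{unst}
\end{equation}
\end{itemize}
Then \eqref{lin} has no nonzero smooth solution with zero mean. When \eqref{lin} is the linearization at $U_V$, the fixed point $0$ of $\cT_{0,V}$ is nondegenerate, with index $+1$ in case $(+)$ and $-1$ in case $(-)$. This holds in $E$, and also in $E_{odd}$ if $V=0$.
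\end{prop}

\section{The case of zero Froude number}\label{sec3}

Let $m\geq2$. We take $V=0$, $p=\lceil m/2\rceil$ and $n=\lceil\nu^{-1/2}\rceil$. For small $\nu$,
$$
\tfrac12\leq k\leq\tfrac23,\qquad1\leq\lambda\leq2,\qquad\delta\leq1.
$$
Constants in this section may depend on $m$.

\subsection{A priori estimates}

\begin{prop}\label{PropAp}
For $\nu\leq\nu_0(m)$, every steady solution of \eqref{S0} in $E_{odd}$, other than $U_0$, satisfies \eqref{bounds1}.
\end{prop}

\textbf{Proof:} Let $\Psi$ be the zero-mean stream function, and set $a=\hat\Psi(1,0)\in\R$.

\emph{Step 1: one mode controls the fluctuations.} We test \eqref{vort} against $(\Lambda+1)\Psi$. The nonlinear term and the force both disappear. With $q=k^2j^2+l^2$, this gives
\begin{equation}
\sum_{(j,l)\neq(\pm1,0)}(j^2+\delta^2l^2)\,q(q-1)\,|\hat\Psi(j,l)|^2=2k^2(1-k^2)a^2.
\label{march}
\end{equation}
All terms on the left are nonnegative. The modes $(\pm2,0)$ vanish by \eqref{sym}, and the other modes in the sum with $j\neq0$ have $q\geq\frac54$. If $a=0$, then $\Psi$ is independent of $\xi$ and the solution is $U_0$.

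Thus $a\neq0$, and we write $\Psi=\overline\Psi(y)+a\psi$, where $\psi$ has zero average in $\xi$. By \eqref{march},
\begin{equation}
\|\psi_\xi\|_{H^2}+\delta\|\psi_y\|_{H^2}+\|\nabla_{\xi,y}\psi\|_{L^\infty}\leq C.
\label{psib}
\end{equation}
The last bound uses the convergence of $\sum_{j\neq0,\,l}j^{-2}(j^2+l^2)^{-1}$.

\emph{Step 2: positivity of the first harmonic.} Put $\phi(y)=\int\psi(\xi,y)\cos\xi\,d\xi$. By \eqref{sym},
$$
\phi(y)=1+\sum_{l\in2\Z\setminus\{0\}}\hat\psi(1,l)\cos(ly).
$$
For $j=1$ and $|l|\geq2$ we have $q(q-1)\geq(l^2+\frac14)(l^2-\frac34)\geq\frac{221}{256}l^4$. The modes $j=1$ and $j=-1$ contribute equally to \eqref{march}, and $k^2(1-k^2)\leq\frac14$. The Cauchy-Schwarz inequality therefore yields
$$
\|\phi-1\|_{L^\infty}^2\leq\frac14\cdot\frac{256}{221}\sum_{l\in2\Z\setminus\{0\}}\frac1{l^4}=\frac8{221}\cdot\frac{\pi^4}{90}\overset{def}{=}e_0^2<\frac1{25}.
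$$
Since $1-e_0>\frac23(1+e_0)$, the Poincar\'e inequality shows that every odd periodic function $h$ satisfies
\begin{equation}
\int\phi^2(h'^2-k^2h^2)\geq\Big((1-e_0)^2-\frac49(1+e_0)^2\Big)\|h'\|^2\geq\frac1C\|h\|_{H^1}^2.
\label{coer}
\end{equation}

\emph{Step 3: the mean flow.} Let $G=-\overline\Psi{}'$ and $\omega=\Lambda\psi$, so that
$$
\{\Psi,\Lambda\Psi\}=a(G\omega_\xi-G''\psi_\xi)+a^2\{\psi,\omega\}.
$$
The function $h=G/\phi$ is odd, and $G\phi''-G''\phi=-(\phi^2h')'$. Testing \eqref{vort} against $-a^{-1}h(y)\sin\xi$, we obtain
$$
\int\phi^2(h'^2-k^2h^2)=\int\big(a\{\psi,\omega\}-\lambda\Delta_\delta\omega\big)\,h\sin\xi.
$$
We move the bracket onto $h\sin\xi$ and integrate the diffusion term by parts once. By \eqref{psib}, the right-hand side is at most $C(1+|a|)\|h\|_{H^1}$. Then \eqref{coer} gives
\begin{equation}
\|G\|_{H^1}\leq C(1+|a|).
\label{Gb}
\end{equation}

\emph{Step 4: the amplitude.} Testing \eqref{vort} against $\Psi$ gives
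$$
2\lambda k^2a^2\leq p\int G\sin y\leq C(1+|a|),
$$
so $|a|\leq C$. With \eqref{psib} and \eqref{Gb} this proves the first bound in \eqref{bounds1}. The upper bound for the dissipation follows from the energy balance.

Finally, testing \eqref{vort} against $\cos y$ gives $p/2\leq Ca^2+C\mu\|G\|$. For small $\nu$ this forces $a^2\geq1/C$, and
$$
\nu\|\d_3\tv^h\|^2\geq\frac{\nu n^2}{m^2}\|\Psi_{\xi\xi}\|^2\geq\frac{2a^2}{m^2}.\quad\blacksquare
$$

\subsection{Proof of Theorem \ref{Th1}}

We work in $E_{odd}$, with $\nu$ small and fixed. After translation by $U_0$, the map $\cT_{0,0}$ becomes $U\mapsto\cR_0((f,0)-U\cdot\nabla U)$. For $s\in[0,1]$, the solutions of $U=s\cR_0((f,0)-U\cdot\nabla U)$ satisfy $\nu\|\nabla U\|\leq\|f\|$, so they are bounded in $H^{10}$. Hence $I-\cT_{0,0}$ has degree $1$ on all large balls.

In Proposition \ref{PropMS} we have $T=p/(2\lambda\mu)$, which tends to infinity as $\nu\to0$. The left-hand side of \eqref{unst} then tends to $2(1-k^2)/k^2\geq\frac52$. So $0$ is isolated and has index $-1$. The nonzero fixed points thus form a compact set on whose small neighbourhoods the degree is $2$. This set is nonempty, and Proposition \ref{PropAp} proves the statement on \eqref{S0}.

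Choose such a neighbourhood so small in $H^{10}$ that the required bounds hold for $U_0+Z$, for every $Z$ in it, after doubling $C$. For small $\ee$, the degree of $I-\cT_{\ee,0}$ on it is still $2$. This gives the solution of \eqref{S}. $\blacksquare$

\subsection{Proof of Theorem \ref{Th3}}

Let $m=1$, and let $\tv^h$ be a steady solution of \eqref{S0}. Its horizontal average $\bar v$ solves $\d_3^2\bar v=0$, so it is constant. Testing against $(-\Delta_h-1)\tv^h$ removes the force and, plane by plane, the nonlinear term. We find
$$
\sum_{\zeta_h\neq0}|\zeta|^2(|\zeta_h|^2-1)\,|\hat{\tv^h}(\zeta)|^2=0.
$$
So $\tv^h-\bar v$ is an eigenfunction of $\Delta_h$, and its self-advection is a horizontal gradient. The equation reduces to $\bar v\cdot\nabla_h\tv^h-\nu\Delta\tv^h=f^h$. Only the frequencies $0$ and $\pm e_2$ remain, which proves the first assertion.

A family $U_\ee$ as in the statement is bounded in $H^1$ by \eqref{balance}, hence in every $H^s$. Any sequence with $\ee\to0$ has a smoothly convergent subsequence. The equation for $\theta$ gives $v^3=0$ in the limit, so the limiting velocity solves \eqref{S0}. Along this subsequence,
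$$
\cD_K+\cD_P=\int f\cdot v_\ee\longrightarrow\nu\|\nabla\tv^h\|^2\leq\nu C_0^2.\quad\blacksquare
$$

\section{Solutions up to the buoyancy scale}\label{sec4}

We now use the wind $V$ as a bifurcation parameter. We have to show that the bifurcating solutions reach an amplitude independent of $\ee$, $\nu$ and $m$.

\subsection{Reformulation of the system}

Fix $\lambda_0\geq4$ such that $\lambda_0^{-2}\leq\alpha_0(\tau)$, where $\alpha_0$ is given by Lemma \ref{LemLong}. We choose
$$
p=1,\qquad n=\big\lceil\sqrt{\lambda_0/\nu}\,\big\rceil,\qquad V\in[V_-,V_+]\overset{def}{=}\Big[\frac5{12\lambda_0},\frac1{\lambda_0}\Big].
$$
From now on, constants, including those implicit in $\lesssim$ and $\simeq$, depend only on $\tau$. As $\delta\to0$ we have $n\to\infty$, $\lambda\to\lambda_0$ and $W\to-V^{-1}\cos y$, uniformly in $m$ and $V$. We always take $\delta\leq1$ small enough that $\lambda\in[\lambda_0,2\lambda_0]$.

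\begin{rem}\label{RemEnd}
In the limit $\delta=0$, the number $T$ of Proposition \ref{PropMS} equals $\frac12$ at $V_+$ and $\frac65$ at $V_-$. In the latter case, for $k\leq\frac12$, the left-hand side of \eqref{unst} is at least $\frac{216}{161}>\frac43$, and the right-hand side is less than $\frac65$. Hence $(+)$ holds at $V_+$ and $(-)$ holds at $V_-$, for all $0<k\leq\frac12$ and all $\delta\geq0$ below a fixed threshold.
\end{rem}

Consider the orthonormal frame formed by $\mathbf d=(n,0,-1)/K$, $e_2$ and $\mathbf e=(1,0,n)/K$. Each $Z\in E$ can be written uniquely as
\begin{equation}
Z=\Big(\frac nKu\,\mathbf d+\frac1m\psi_\xi\,e_2-\frac1K\psi_y\,\mathbf e,\ \frac\vt m\Big),
\label{Zform}
\end{equation}
where $X=(u,\psi,\vt)$ has zero mean. Set
$$
c=\frac{mn}{\ee K^2}\simeq\frac{m\sqrt\nu}\ee,\qquad\kappa=\frac K{mn}\leq1,\qquad\Omega=\Delta_\delta\psi,\qquad D=V\d_y+W\d_\xi+\iota\{\psi,\cdot\}.
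$$
For $\iota=1$, $D$ is the derivative along the velocity of $U_V+Z$. We take the $\mathbf d$-component of the momentum equation. We also eliminate the pressure, by applying $m\d_\xi$ to the $e_2$-component and $-\frac{m^2}K\d_y$ to the $\mathbf e$-component and adding. A fixed point of $\cT_{\ee,V}$ then satisfies, with $\iota=1$,
\begin{align}
(D-\lambda\Delta_\delta)u+W'\psi_\xi&=c\kappa^2\vt,\label{e1}\\
(D-\lambda\Delta_\delta)\Omega-\delta^2W''\psi_\xi&=c\,\vt_y,\label{e2}\\
(D-\tau\lambda\Delta_\delta)\vt+c\,(u+\psi_y)&=0.\label{e3}
\end{align}
The linearization at $0$ is the same system with $\iota=0$.

Assume $c\geq1$. With $N=1+|j|+|l|$ and $\rho=(j^2+\delta^2l^2)^{1/2}$, define
$$
|g|_r^2=\sum_{j,l}N^{2r}\Big(1+\frac\rho c\Big)^4|\hat g(j,l)|^2.
$$
We identify symbols with Fourier multipliers. The average of $\vt$ in $y$ can be much larger than its other modes, so we split
$$
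\vt=c\,\Theta(\xi)+\chi,
$$
where $c\Theta$ consists of the modes with $l=0$ and $j^2\leq c$. Finally we set
$$
[X]_r=|u|_r+|(1+\rho)\psi|_r+|\chi|_r+|\Theta|_{r+3}.
$$
For fixed parameters, $[X]_8$ is equivalent to $\|Z\|_{H^{10}}$. Uniformly in the parameters, it controls $(u,\psi,\chi,\Theta)$ in $H^8(\T^2)$. The key estimate, proved in Appendix 2, is the following.

\begin{prop}\label{PropReg}
There exist $a_1,c_1>0$ such that, if $c\geq c_1$ and $\iota\in\{0,1\}$, every smooth zero-mean solution of \eqref{e1}--\eqref{e3} with $\iota[X]_8\leq a_1$ satisfies
$$
[X]_8\lesssim\|u\|+\|\psi\|+\|\chi\|+\|\Theta\|.
$$
\end{prop}

\subsection{Study of the small solutions}

\begin{prop}\label{PropSmall}
There exist $a_*,\delta_*,c_*>0$ with the following property. Let $\delta\leq\delta_*$, $c\geq c_*$, $V\in[V_-,V_+]$ and $\iota\in\{0,1\}$. If $X\neq0$ is a smooth zero-mean solution of \eqref{e1}--\eqref{e3} with $\iota[X]_8\leq a_*$, then
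\begin{equation}
V\notin\{V_-,V_+\}\qquad\mbox{and}\qquad[X]_8\lesssim\min\big(\|u_\xi\|,\ c\|\vt_\xi\|\big).
\label{small}
\end{equation}
\end{prop}

\textbf{Proof:} Write $A=[X]_8$. If the statement fails, there is a sequence of solutions with $\delta\to0$, $c\to\infty$ and $\iota A\to0$, along which either $V$ is a fixed endpoint or $A^{-1}\min(\|u_\xi\|,c\|\vt_\xi\|)\to0$.

\emph{Step 1: the limit equations.} After extraction, $V$ converges, $\kappa$ converges to a point of $[0,\frac12]$, and $(u,\psi,\Theta)/A$ converges in $H^7$. Write $\vt=\vt_0(\xi)+\vt_1$, where $\vt_0$ is the average in $y$. By \eqref{e2}, and by the $y$-average of \eqref{e1}, there are limits in $H^3$
$$
\frac{c\,\vt_1}A\to\Pi_1,\qquad\frac{c\kappa^2\vt_0}A\to\Pi_0(\xi).
$$
In particular $\vt_1/A\to0$. The remaining modes of $\chi$ have $j^2>c$, so $\chi/A\to0$ in $L^2$. We keep the notation $u,\psi,\Theta,V,W,\kappa$ for the limits. Proposition \ref{PropReg} shows that $(u,\psi,\Theta)\neq0$.

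Both $\vt/(cA)$ and $\vt_0/(cA)$ converge to $\Theta$ in $H^7$. Comparing with the definition of $\Pi_0$, we get
\begin{equation}
\hat\Pi_0(j)\,\overline{\hat\Theta(j)}\geq0\ \mbox{ for all }j,\qquad\Theta=0\ \mbox{ if }\kappa>0.
\label{sign}
\end{equation}
With $\cL=V\d_y+W\d_\xi-\lambda_0\d_\xi^2$, the limit equations are
\begin{align}
\cL u+W'\psi_\xi&=\kappa^2\Pi_1+\Pi_0,\label{l1}\\
\cL\psi_{\xi\xi}&=\d_y\Pi_1,\label{l2}\\
W\Theta'-\tau\lambda_0\Theta''+u+\psi_y&=0.\label{l3}
\end{align}
Averaging \eqref{l2}, \eqref{l1} and \eqref{l3} in $\xi$ shows in turn that $\Pi_1$, $u$ and $\psi$ have zero average in $\xi$.

\emph{Step 2: the lower bounds.} Suppose $u=0$. The $y$-average of \eqref{l3} gives $\Theta=0$, and then $\psi_y=0$. The $y$-average of \eqref{l2} gives $\psi=0$, a contradiction. Hence $u_\xi\neq0$.

Suppose $\Pi_1=0$. Testing \eqref{l2} against $\psi_{\xi\xi}$ gives $\psi=0$. Testing \eqref{l1} against $u$, and using \eqref{l3} and \eqref{sign}, we find
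$$
\lambda_0\|u_\xi\|^2=\int\Pi_0u=\tau\lambda_0\int\Pi_0\Theta''\leq0,
$$
which is again impossible. Hence $\d_\xi\Pi_1\neq0$. This excludes the second alternative, so $V$ is an endpoint.

\emph{Step 3: the endpoints.} If $\kappa>0$, then $\Theta=0$ and $u=-\psi_y$. Differentiating \eqref{l1} in $y$ and using \eqref{l2} gives \eqref{lin}, with $k=\kappa$, $\delta=0$ and $w=W$. Proposition \ref{PropMS} and Remark \ref{RemEnd} yield $\psi=0$, hence $u=0$.

If $\kappa=0$, we take the coefficient of $e^{ij\xi}$, $j\geq1$, in \eqref{l1}, in \eqref{l3} and in the $y$-average of \eqref{l2}. We obtain System \eqref{long} below, with
$$
\alpha=\frac V{\lambda_0j^2}\leq\alpha_0,\qquad\beta=\frac1{V\lambda_0j}\in\Big\{\frac1j,\frac{12}{5j}\Big\},\qquad Q_1=\frac{\hat\Pi_0(j)}{\lambda_0j^2},\qquad Q_2=\lambda_0j^2\hat\Theta(j).
$$
Lemma \ref{LemLong} gives $u=0$. In both cases Step 2 is contradicted. $\blacksquare$

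\subsection{Proof of Theorem \ref{Th2}}

We have $\delta\lesssim m\sqrt\nu\leq\eta$ and $c\gtrsim1/\eta$. For small $\eta$, Remark \ref{RemEnd} applies, and Proposition \ref{PropSmall} applies to every Froude number $\ee'\in]0,\ee]$.

The fixed point $0$ of $\cT_{\ee',V_\pm}$ is nondegenerate for all $\ee'\in[0,\ee]$. This follows from Proposition \ref{PropSmall} with $\iota=0$ when $\ee'>0$, and from Proposition \ref{PropMS} when $\ee'=0$. Its index is therefore independent of $\ee'$, and equals $\pm1$ at $V_\pm$.

Now fix $\ee'=\ee$ and let $\mathcal O=\{Z\in E:[X]_8<a_*\}$. By Proposition \ref{PropSmall} with $\iota=1$, $0$ is the only fixed point of $\cT_{\ee,V_\pm}$ in $\overline{\mathcal O}$. The degrees on $\mathcal O$ at the two endpoints are thus different. By homotopy invariance, there exist $V\in]V_-,V_+[$ and a fixed point with
$$
[X]_8=a_*.
$$
By \eqref{Zform}, the corresponding steady solution is
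$$
v^1=W+\frac{n^2u-\psi_y}{K^2},\qquad v^2=\frac{V+\psi_\xi}m,\qquad v^3=-\frac n{K^2}(u+\psi_y),\qquad\theta=\frac\vt m.
$$
It has the vertical period $2\pi/n$ and the announced mean, and the bounds for $v$ in \eqref{b2a} are immediate. The definition of $[X]_8$ gives $\|\vt\|_{H^2}\lesssim c$, and \eqref{e1} gives $\|\vt\|_{H^2}\lesssim(c\kappa^2)^{-1}$. Taking the geometric mean, $\|\vt\|_{L^\infty}\lesssim\kappa^{-1}\leq m$, which completes \eqref{b2a}.

By \eqref{small}, $\|u_\xi\|\gtrsim a_*$. Since $K$ is large when $\eta$ is small, we get $\nu\|\d_3v^1\|^2=\nu n^2\|v^1_\xi\|^2\gtrsim a_*^2$. With \eqref{balance} this proves \eqref{b2b}. Finally $\cD_P=\tau\lambda m^{-2}\|\nabla_\delta\vt\|^2$, so
$$
\frac{\ee^2}{m^4\nu}\simeq\frac1{m^2c^2}\lesssim\cD_P\lesssim\frac1{m^2c^2\kappa^4}=\ee^2n^2\simeq\frac{\ee^2}\nu.\quad\blacksquare
$$

\section{Appendix 1: the linearized systems}

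\subsection{Proof of Proposition \ref{PropMS}}

The harmonics in $\xi$ decouple. For $j=0$ the operator is $(V\d_y-\lambda\delta^2\d_y^2)\d_y^2$, which is injective on zero-mean functions. Fix $j\geq1$ and set
$$
q_l=k^2j^2+l^2,\qquad\sigma_l=\lambda(j^2+\delta^2l^2)+iVl,\qquad b_l=(q_l-1)\hat\psi(j,l).
$$
Equation \eqref{lin} reads
$$
\sigma_lq_l\hat\psi(j,l)+(Jb)_l=0,\qquad(Jb)_l=ij(\gamma b_{l-1}+\bar\gamma b_{l+1}).
$$
For $l\neq0$ the first term is $d_lb_l$, where $d_l=\sigma_lq_l/(q_l-1)$ satisfies $\Re d_l\geq\lambda j^2$. The operator $J$ is bounded and skew-adjoint on $\ell^2$. So the restriction of $d+J$ to any half-line of indices not containing $0$ is invertible, and its inverse is accretive.

For $l\geq1$, let $g_l$ be $j^2|\gamma|^2$ times the first diagonal entry of this inverse on $\{l,l+1,\dots\}$. Then
$$
\Re g_l\geq0,\qquad g_l=\frac{j^2|\gamma|^2}{d_l+g_{l+1}}.
$$
The equations with $l\neq0$ determine all the $b_l$ from $b_0$, and give $ij\bar\gamma b_1=g_1b_0$. They are invariant under $b_l\mapsto(-1)^l\overline{b_{-l}}$, so also $ij\gamma b_{-1}=\overline{g_1}b_0$. The remaining equation is
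$$
S_j\,\hat\psi(j,0)=0,\qquad S_j=\lambda j^2q_0-2(1-q_0)\Re g_1.
$$
Clearly $S_j>0$ if $kj\geq1$. Since $\Re g_1\leq j^2|\gamma|^2/\Re d_1\leq\lambda T^2q_0$, we also have $S_j>0$ if $2T^2<j^2$. This covers all $j\geq1$ in case $(+)$, and all $j\geq2$ in case $(-)$.

Consider $j=1$ in case $(-)$, and put $r=\Re d_1=\lambda(1+\delta^2)(1+k^2)/k^2$. As $\Re(d_2+g_3)\geq\lambda$, the number $r+g_2$ lies in the closed disc with diameter $[r,r+\lambda T^2]$. Its inverse thus has real part at least $(r+\lambda T^2)^{-1}$. Moreover
$$
\Big|\frac1{d_1+g_2}-\frac1{r+g_2}\Big|\leq\frac{|\Im d_1|}{r^2}\leq\frac{|V|}{\lambda r}.
$$
Consequently
$$
\frac{S_1}{\lambda k^2}\leq1-\frac{2(1-k^2)T^2}{(1+\delta^2)(1+k^2)+k^2T^2}+\frac{2T^2|V|}\lambda<0,
$$
and injectivity is proved.

The range of $\cT_{0,V}$ consists of horizontal fields, so the index can be computed on stream functions. There $I-\cT_{0,V}'(0)$ is the operator in \eqref{lin} followed by $(-\lambda\Delta_\delta\Lambda)^{-1}$. On the harmonics $|j|\neq1$, replacing $(V,\gamma)$ by $(sV,s\gamma)$, $s\in[0,1]$, deforms it into the identity through isomorphisms. On $|j|=1$, the same is true of the block $l\neq0$. By \eqref{sym}, the complementary block $l=0$ is a real line, and its Schur complement is $S_1/(\lambda k^2)$. Block triangular factorization shows that the index is the sign of $S_1$. $\blacksquare$

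\subsection{The long-wave system}

\begin{lem}\label{LemLong}
There exists $\alpha_0(\tau)>0$ with the following property. Let $0\leq\alpha\leq\alpha_0$, $\beta\in[0,\frac65]\cup\{\frac{12}5\}$ and $z(y)=1-i\beta\cos y$. Suppose that $u,\psi$ are smooth periodic functions, that $Q_1,Q_2\in\mathbb C$ satisfy $Q_1\overline{Q_2}\geq0$, and that
\begin{equation}
\alpha u'+zu+z'\psi=Q_1,\qquad u+\psi'+(z+\tau-1)Q_2=0,\qquad\int z\psi=0.
\label{long}
\end{equation}
Then $u$, $\psi$, $Q_1$ and $Q_2$ all vanish.
\end{lem}

\textbf{Proof:} If $\alpha=0$, eliminating $u$ gives
$$
-\Big(\frac\psi z\Big)'=\frac{Q_1}{z^2}+\Big(1+\frac{\tau-1}z\Big)Q_2.
$$
We have $\int z^{-1}=(1+\beta^2)^{-1/2}$ and $\int z^{-2}=(1+\beta^2)^{-3/2}$. After integration, a combination of $Q_1$ and $Q_2$ with positive coefficients vanishes, so $Q_1=Q_2=0$. Then $\psi$ is a multiple of $z$. Since $\int z^2=1-\beta^2/2\neq0$, we get $\psi=0$ and $u=0$.

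Suppose now that there are nontrivial solutions with $\alpha\to0$, normalized by $\|\psi\|+|Q_1|+|Q_2|=1$. Multiplying the first equation by $\bar u$ and taking the real part of the integral bounds $\|u\|$. The second equation then bounds $\psi$ in $H^1$. A subsequence converges, weakly for $u$ and strongly in $L^2$ for $\psi$, to a nontrivial solution with $\alpha=0$. This solution is smooth because $z$ does not vanish, and we have a contradiction. $\blacksquare$

\section{Appendix 2: proof of Proposition \ref{PropReg}}

Put $A=[X]_8$ and $\cE=[X]_{15/2}+\iota A^2$. We assume that $c$ is large and $\iota A$ is small.

\subsection{Reduction of the problem}

The weights $(1+\rho/c)^2$ and $(1+\rho)(1+\rho/c)^2$ are submultiplicative and bounded by $N^3$. By Young's inequality, $|\cdot|_r$ and $|(1+\rho)\cdot|_r$ are therefore algebra norms for $r\geq5$, with constants independent of $c$ and $\delta$. Let
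\begin{align*}
F_1&=-\d_\xi(Wu+W'\psi)-\iota\{\psi,u\},&
Y&=\d_\xi(W\nabla_\delta\psi-\psi\nabla_\delta W)+\iota\{\psi,\nabla_\delta\psi\},\\
F_3&=-\d_\xi(W\chi)-\iota\{\psi,\chi\},&
H&=(W'+\iota\psi)\Theta',
\end{align*}
and $F_2=\rho^{-1}\nabla_\delta\cdot Y$, so that $|\hat F_2|\leq|\hat Y|$. For $(j,l)\neq0$, set
$$
\sigma=\lambda\rho^2+iVl,\quad\sigma'=\tau\lambda\rho^2+iVl,\quad M=\rho^2+|l|,\quad\varpi^2=c^2\Big(\kappa^2+\frac{l^2}{\rho^2}\Big).
$$
Then $|\sigma|\simeq|\sigma'|\simeq M\gtrsim N$. Using $W''=-W$, System \eqref{e1}--\eqref{e3} becomes
\begin{equation}
\begin{cases}
\sigma\hat u-c\kappa^2\hat\vt=\hat F_1,\\
\sigma\rho\hat\psi+ic\,(l/\rho)\,\hat\vt=\hat F_2,\\
\sigma'\hat\vt+c\hat u+icl\hat\psi=\hat F_3+icl\hat H.
\end{cases}
\label{four}
\end{equation}
Eliminating $\hat u$ and $\hat\psi$ gives
\begin{equation}
(\sigma\sigma'+\varpi^2)\hat\vt=\sigma(\hat F_3+icl\hat H)-c\hat F_1-ic\,(l/\rho)\hat F_2.
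\label{elim}
\end{equation}
The linear parts of $F_1$, $Y$ and $F_3$ are $\xi$-derivatives, and $|j|/M\lesssim N^{-1/2}$. Their quadratic parts are $O(\iota A^2)$ in $|\cdot|_7$. Also $|(1+\rho)H|_8\lesssim|\Theta|_{10}$. With $F=(F_1,F_2,F_3)$, we conclude that
\begin{equation}
|M^{-1}F|_8+|(1+\rho)H|_8\lesssim\cE,\qquad|F_1|_7\lesssim|u|_8+\cE,\qquad|F_3|_7\lesssim|\chi|_8+\cE.
\label{src}
\end{equation}

For a large constant $C_1$, define
$$
\Sigma=\{(j,l):\ \rho^2\leq|l|,\quad c/C_1\leq\rho\leq C_1c\}.
$$
This set contains the internal waves that the wind can hold stationary. Outside $\Sigma$ we have
\begin{equation}
|\sigma\sigma'+\varpi^2|\gtrsim(M+\varpi)^2.
\label{ell}
\end{equation}
Indeed, if $|l|\leq\rho^2$, the argument of $\sigma\sigma'$ stays away from $\pm\pi$. If $\rho^2\leq|l|$, then $|\sigma\sigma'|\simeq l^2$ and $\varpi\simeq c|l|/\rho$, so outside $\Sigma$ one of $|\sigma\sigma'|$ and $\varpi^2$ is at least twice the other.

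We take $c\geq C_1$. On $\Sigma$ we then have $1\leq\rho\simeq c$ and $|l|\simeq M\simeq N$.

\subsection{Study outside $\Sigma$}

We use $c\kappa^2\leq c\kappa\leq\varpi$ and $c|l|\leq\rho\varpi$. Outside $\Sigma$, \eqref{four}, \eqref{elim} and \eqref{ell} give
$$
|\hat u|\lesssim M^{-1}|\hat F|+\rho|\hat H|.
$$
On $\Sigma$ we have $c\lesssim M^{1/2}$, and the first line of \eqref{four} gives $|\hat u|\lesssim M^{-1}|\hat F_1|+N^{-1/2}|\hat\chi|$. By \eqref{src},
\begin{equation}
|u|_8+|F_1|_7\lesssim\cE.
\label{uest}
\end{equation}

Next consider the modes outside $\Sigma$ with $l\neq0$. Here $\hat\vt=\hat\chi$ and $c\leq\rho\varpi/|l|$, so
$$
(M+\varpi)|\hat\chi|\lesssim|\hat F_2|+|\hat F_3|+\frac\rho{|l|}|\hat F_1|+M\rho|\hat H|.
$$
Since $\rho N\lesssim|l|M$, the second line of \eqref{four} yields
\begin{equation}
|\hat\chi|+\rho|\hat\psi|\lesssim M^{-1}|\hat F|+N^{-1}|\hat F_1|+\rho|\hat H|.
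\label{chipsi}
\end{equation}
When $\rho<1$, the third line of \eqref{four} gives in addition $|\hat\psi|\lesssim|\hat u|+|\hat\chi|+M^{-1}|\hat F_3|+|\hat H|$.

For $l=0$ we have $M=j^2$, and
$$
\rho|\hat\psi|\lesssim j^{-2}|\hat F_2|,\qquad|\hat\vt|\lesssim j^{-2}|\hat F_3|+c\,j^{-4}|\hat F_1|.
$$
So \eqref{chipsi} still holds, because $\hat\chi(j,0)$ vanishes unless $j^2>c$. For $j^2\leq c$ we obtain $j^4|\hat\Theta|\lesssim|\hat F_1|+|\hat F_3|$. Altogether,
\begin{equation}
|\mathbf 1_{\Sigma^c}(1+\rho)\psi|_8+|\mathbf 1_{\Sigma^c}\chi|_8\lesssim\cE,\qquad|\Theta|_{11}\lesssim|\chi|_8+\cE.
\label{off}
\end{equation}

\subsection{The pseudomomentum estimate}

On $\Sigma$ there is no uniform gain of a derivative in $y$, and the usual energy estimate loses one. We shall prove instead, writing $\dot g=\d_y^8g$, that
\begin{equation}
\Big|\int\Delta_\delta\dot\psi\,\Delta_\delta\dot\chi\Big|\lesssim c^3\,(c^{-1}+\iota A)\,A^2.
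\label{pseudo}
\end{equation}
By the definition of $A$, the functions $\psi,\chi,\Theta,\Omega$ are $O(A)$ in $C^4$, and
$$
\|(u,\psi,\psi_\xi,\chi)\|_{H^8}\lesssim A,\qquad\|\Omega\|_{H^8}+\|\nabla_\delta\dot\chi\|\lesssim cA,\qquad\|\Delta_\delta\dot\chi\|\lesssim c^2A.
$$
We apply $\d_y^8$ to \eqref{e2} and \eqref{e3}. Since $\dot\vt=\dot\chi$, we get
\begin{align}
D\dot\Omega-\iota\,\Omega_\xi\dot\psi_y-\lambda\Delta_\delta\dot\Omega-c\,\dot\chi_y&=R_2,\label{d2}\\
D\dot\chi+(c-\iota\vt_\xi)\dot\psi_y-\tau\lambda\Delta_\delta\dot\chi&=R_3.\label{d3}
\end{align}
Here $R_2=\delta^2\d_y^8(W''\psi_\xi)-\mathcal C(\Omega)$ and $R_3=-c\dot u-c\dot W\Theta'-\mathcal C(\chi)$, with
$$
\mathcal C(b)=\d_y^8(Wb_\xi)-W\dot b_\xi+\iota\,\dot\psi_\xi b_y+\iota\sum_{i=1}^7\binom8i\{\d_y^i\psi,\d_y^{8-i}b\}.
$$
In each product of the last sum, both factors carry at most eight derivatives and one of them carries at most five. Hence $\|\mathcal C(b)\|\lesssim\|b\|_{H^8}$, and $\|R_2\|+\|R_3\|\lesssim cA$.

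Define
$$
g=\Big(1-\frac{\iota\vt_\xi}c\Big)^{-1},\qquad h=\frac{\iota\,g^2\Omega_\xi}c.
$$
As $\vt_\xi/c=\Theta'+\chi_\xi/c$, we have $\|g-1\|_{C^2}\lesssim\iota A$ and $\|h\|_{C^2}\lesssim1/c$. We multiply \eqref{d2} by $g\dot\chi$ and \eqref{d3} by $g\dot\Omega+h\dot\chi$, add, and integrate.
\begin{itemize}
\item The terms containing $\dot\psi_y$, which is not controlled by $A$, cancel:
$$
\int\Big(-\iota g\Omega_\xi+\frac{ch}g\Big)\dot\psi_y\dot\chi+c\int\dot\psi_y\Delta_\delta\dot\psi=0.
$$
\item Since $D$ is a divergence-free vector field, the transport terms and the term in $\dot\chi_y$ give
$$
-\int(Dg)\,\dot\Omega\dot\chi-\frac12\int(Dh)\,\dot\chi^2+\frac c2\int g_y\,\dot\chi^2=O(cA^2).
$$
\item The diffusion terms give
\begin{multline*}
-\lambda\int\dot\Omega\,\Delta_\delta(g\dot\chi)-\tau\lambda\int(g\dot\Omega+h\dot\chi)\Delta_\delta\dot\chi\\
=-(1+\tau)\lambda\int\dot\Omega\,\Delta_\delta\dot\chi+O(\iota c^3A^3+cA^2).
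\end{multline*}
\item The right-hand sides contribute $O(c^2A^2)$.
\end{itemize}
This proves \eqref{pseudo}.

\subsection{Study on $\Sigma$ and conclusion}

The integral in \eqref{pseudo} equals $\sum l^{16}\rho^4\Re(\hat\chi\overline{\hat\psi})$. Since $\rho^3\leq c^3(1+\rho/c)^4$, the modes outside $\Sigma$ contribute $O(c^3\cE^2)$ by \eqref{off}. On $\Sigma$, the third line of \eqref{four} reads
\begin{equation}
\hat\chi=-\frac{icl}{\sigma'}\hat\psi+\hat r,\qquad|\hat r|\lesssim M^{-1}|\hat F_3|+\rho|\hat H|+|\hat u|,
\label{pol}
\end{equation}
and $|\mathbf 1_\Sigma r|_8\lesssim\cE$ by \eqref{src} and \eqref{uest}. The wind now provides a sign. On $\Sigma$ we have $\Re(il/\sigma')=Vl^2/|\sigma'|^2\gtrsim1$, so
$$
-\rho^4\Re(\hat\chi\overline{\hat\psi})\geq c^3\Big(\frac1C|\rho\hat\psi|^2-C|\hat r|^2\Big).
$$
We multiply by $l^{16}$ and sum over $\Sigma$. By \eqref{pseudo}, and by \eqref{pol} for $\chi$,
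$$
|\mathbf 1_\Sigma(1+\rho)\psi|_8+|\mathbf 1_\Sigma\chi|_8\lesssim\cE+(c^{-1}+\iota A)^{\frac12}A.
$$
Together with \eqref{uest} and \eqref{off}, this gives
$$
A\lesssim[X]_{15/2}+(c^{-1}+\iota A)^{\frac12}A.
$$
The last term is absorbed when $c_1$ is large and $a_1$ is small. Finally, splitting the frequencies at $N=N_0$, we have uniformly in the parameters
$$
[X]_{15/2}\leq N_0^{-\frac12}A+C(N_0)\big(\|u\|+\|\psi\|+\|\chi\|+\|\Theta\|\big).
$$
A large fixed $N_0$ ends the proof. $\blacksquare$

\end{document}
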